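\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[Openness of uniform K-stability]{Openness of uniform K-stability for slc pairs in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\ND}{\operatorname{N}^1}
\newcommand{\DF}{\operatorname{DF}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sJ}{\mathcal{J}}
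\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that uniform K-stability of an irreducible projective slc pair is an open condition on the polarization, in every characteristic. For a reducible pair, a polarization close to a uniformly K-stable one is uniformly K-stable if and only if all irreducible components have the same slope. We also bound the size of the neighborhood from below, and we compute the stability threshold of an slc pair from its normalization.
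\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

The ground field $\Bbbk$ is algebraically closed, of any characteristic. As in \cite{Fuj}, varieties are connected and reduced but may be reducible. Our reference for singularities of pairs is \cite{Kol}.

Let $(X,\Delta)$ be a projective slc pair of dimension $n\geq1$. We call an ample $\Q$-line bundle $L$ \emph{slope-balanced} if the number
\[
\frac{(L^{n-1}\cdot(K_X+\Delta)\cdot X')}{(L^n\cdot X')}
\]
is the same for all irreducible components $X'$ of $X$. The condition is empty when $X$ is irreducible. Our main result is the following.

\begin{thm}\label{mainthm}
Let $(X,\Delta)$ be a projective slc pair, and let $L$ be any ample $\Q$-line bundle such that $((X,\Delta),L)$ is uniformly K-stable. Then $L$ has an open neighborhood $U$ in the ample cone of $\ND(X)_\R$ such that, for every $\Q$-line bundle $L'\in U$, the following are equivalent:
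\begin{enumerate}
\item $((X,\Delta),L')$ is uniformly K-stable;
\item $((X,\Delta),L')$ is K-semistable;
\item $L'$ is slope-balanced.
\end{enumerate}
In particular, if $X$ is irreducible, then $((X,\Delta),L')$ is uniformly K-stable for every $\Q$-line bundle $L'\in U$.
\end{thm}

Openness for polarized slc pairs was proposed in \cite[\S1]{Fuj}, by analogy with the theorem of LeBrun and Simanca \cite{LS} on K\"ahler metrics of constant scalar curvature. The main theorem of \cite{Fuj} treats $L=\pm(K_X+\Delta)$ in characteristic zero. Theorem \ref{mainthm} settles the problem in general, with one correction: condition (3) cannot be dropped. Its necessity was found by Li and Wang for curves \cite[Theorem 7.1]{LW} and by Hattori in all dimensions \cite{Hat}, in characteristic zero. It is needed even near $K_X+\Delta$, so it has to be added to the reducible case of \cite[Theorem 1.1]{Fuj}; see Example \ref{curve_ex} and Corollary \ref{can_cor}.

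The closest later results are as follows. Y.~Liu \cite{Liu} proved openness of uniform valuative stability. Boucksom and Jonsson \cite{BJ} proved openness of divisorial stability for normal pairs in characteristic zero, by showing that its threshold is locally H\"older continuous. Divisorial stability is a priori stronger than uniform K-stability. Trusiani \cite{Tru} showed that the two agree on complex projective manifolds, by proving a conjecture of C.~Li \cite{Li} on Fujita approximations. Thus Theorem \ref{mainthm} is known for such manifolds. Trusiani's approximation theorem passes to singular varieties by resolution, and the equivalence of the two notions is used for klt pairs in \cite[Remark 2.19]{DD}; see also the appendix of \cite{FHX}. We therefore do not claim the qualitative statement for klt pairs in characteristic zero as new. The main new cases are non-normal pairs and pairs in positive characteristic. Our proof does not use the results of \cite{BJ,Tru}, but it owes ideas to both, as explained below.

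Theorem \ref{mainthm} comes from two statements on the \emph{stability threshold} $\sigma(X,\Delta;L)$. This is the largest $\delta$ such that the Donaldson--Futaki invariant of every test configuration is at least $\delta$ times its minimum norm. Let $(X_i,\Delta_i)$ be the connected components of the normalization of $(X,\Delta)$, with the conductor included in $\Delta_i$, and let $L_i$ be the pullback of $L$.

\begin{thm}[{see \S\ref{glue_section}}]\label{glue_thm}
Let $(X,\Delta)$ be a projective slc pair and let $L$ be an ample $\Q$-line bundle. Then
\[
\sigma(X,\Delta;L)=
\begin{cases}
\min_i\sigma(X_i,\Delta_i;L_i)&\text{if $L$ is slope-balanced},\\
-\infty&\text{otherwise}.
\end{cases}
\]
\end{thm}

Thus uniform K-stability and K-semistability do not depend on how the components are glued. The difficulty is that a test configuration of $(X_i,L_i)$ need not come from one of $(X,L)$.

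For $\theta\in\ND(X)_\R$, put $\|\theta\|_L:=\min\{\kappa\geq0\mid\kappa L\pm\theta\text{ are nef}\}$. This is a norm on $\ND(X)_\R$.

\begin{thm}[{see \S\ref{perturb_section}}]\label{lip_thm}
There is a constant $C_n>1$, depending only on $n$, with the following property. Let $(X,\Delta)$ be an $n$-dimensional projective slc pair, and let $L$, $L'$ be slope-balanced ample $\Q$-line bundles with $\|L'-L\|_L\leq1/C_n$. Write $\sigma(\cdot):=\sigma(X,\Delta;\cdot)$. Then
\[
|\sigma(L')-\sigma(L)|\leq C_n\bigl(|\sigma(L)|+\|K_X+\Delta\|_L\bigr)\|L'-L\|_L.
\]
\end{thm}

Consequently, in Theorem \ref{mainthm} one may take
\begin{equation}\label{radius_eq}
U=\left\{\xi\in\ND(X)_\R\ \middle|\ \|\xi-L\|_L<\frac{\sigma(L)}{C_n\bigl(\sigma(L)+\|K_X+\Delta\|_L\bigr)}\right\}.
\end{equation}

We outline the proof. A normal test configuration gives a mass to each component of its central fiber. Following \cite{BJ}, we keep these masses fixed while the polarization moves. So we must construct semiample test configurations with almost prescribed masses, such that the unwanted components are negligible even when weighted by their log discrepancies (Theorem \ref{mass_thm}). This rests on an estimate for the mobile parts of a big Weil divisor on a normal variety (Theorem \ref{mobile_thm}). In characteristic zero the estimate is a variant of \cite[Theorem B]{Tru}, and the idea of combining derivatives with multiplier ideals comes from there. In positive characteristic we use the trace of Frobenius instead, and no resolution of singularities is needed. The same construction makes a test configuration trivial along the conductor at an arbitrarily small cost, which gives Theorem \ref{glue_thm}. It also yields an inequality of Poincar\'e type (Proposition \ref{poincare_prop}), which gives the linear bound in Theorem \ref{lip_thm}.

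Section \ref{pre_section} contains the definitions and the facts on volumes that we quote. Section \ref{mobile_section} proves the estimate for mobile parts, and Section \ref{tc_section} applies it to test configurations of normal pairs. Theorem \ref{glue_thm} is proved in Section \ref{glue_section}. Theorems \ref{lip_thm} and \ref{mainthm} are proved in Section \ref{perturb_section}.

\section{Preliminaries}\label{pre_section}

We omit pullbacks of $\Q$-Cartier divisors from the notation. Divisors on different birational models are compared and intersected on a common normal model, and $D\leq D'$ means that $D'-D$ is effective. We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$ depending only on $n=\dim X$, and $a=O(b)$ if $|a|\lesssim b$.

\subsection{Demi-normal pairs}

We follow \cite[Chapter 5]{Kol}. A variety $X$ is \emph{demi-normal} if it is equidimensional and $S_2$, and its codimension one points are regular points or nodes. In a \emph{pair} $(X,\Delta)$, the $\Q$-divisor $\Delta$ has coefficients in $[0,1]$ and no component in the singular locus, and $K_X+\Delta$ is $\Q$-Cartier.

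Let $\nu\colon\bar X=\bigsqcup_iX_i\to X$ be the normalization. The conductor is an ideal of both $\sO_X$ and $\nu_*\sO_{\bar X}$, and it defines a reduced divisor $D_{\bar X}$ on $\bar X$. Hence, for a line bundle $N$ on $X$, a section of $\nu^*N$ that vanishes on $D_{\bar X}$ comes from a section of $N$. We have
\[
\nu^*(K_X+\Delta)|_{X_i}=K_{X_i}+\Delta_i,\qquad\Delta_i:=(D_{\bar X}+\nu_*^{-1}\Delta)|_{X_i}.
\]
The pair $(X,\Delta)$ is \emph{slc} if each $(X_i,\Delta_i)$ is log canonical. This means that $A_{(X_i,\Delta_i)}(G)\geq0$ for every prime divisor $G$ on a normal birational model of $X_i$, where $A$ denotes the log discrepancy.

\subsection{Uniform K-stability}

Let $(X,\Delta)$ be a projective slc pair of dimension $n$ and let $L$ be an ample $\Q$-line bundle. Put $V:=(L^n)$, and $\mu_\theta(L):=(L^{n-1}\cdot\theta)/V$ for $\theta\in\ND(X)_\R$.

\begin{definition}\label{K_dfn}
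A \emph{semiample test configuration} $(\sX,\sL)$ of $(X,L)$ is a projective variety $\sX$, flat over $\pr^1$, with a relatively semiample $\Q$-line bundle $\sL$, a lift of the standard $\G_m$-action on $\pr^1$, and an equivariant identification with $(X,L)\times(\pr^1\setminus\{0\})$ over $\pr^1\setminus\{0\}$.

Let $\sY$ be the normalization of the graph of $\sX\dashrightarrow X\times\pr^1$, and let $\Delta_\sY$ be the closure of $\sum_i\Delta_i\times(\pr^1\setminus\{0\})$. With intersection numbers taken on $\sY$, put
\begin{align*}
J^{\NA}(\sX,\sL)&:=V^{-1}\bigl((\sL\cdot L^n)-\tfrac1{n+1}(\sL^{n+1})\bigr),\\
\|(\sX,\sL)\|&:=V^{-1}\bigl((\sL^n\cdot L)-\tfrac n{n+1}(\sL^{n+1})\bigr),\\
\DF_\Delta(\sX,\sL)&:=V^{-1}\bigl((\sL^n\cdot(K_{\sY/\pr^1}+\Delta_\sY))-\tfrac n{n+1}\mu_{K_X+\Delta}(L)(\sL^{n+1})\bigr).
\end{align*}
We call $((X,\Delta),L)$ \emph{K-semistable} if $\DF_\Delta\geq0$ on all semiample test configurations, and \emph{uniformly K-stable} if $\DF_\Delta\geq\delta J^{\NA}$ on all of them for some $\delta>0$. We put
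\[
\sigma(X,\Delta;L):=\sup\{\delta\in\R\mid\DF_\Delta\geq\delta\|\cdot\|\}.
\]
\end{definition}

Only demi-normal test configurations are used in \cite{Fuj}. This leads to the same notions, because the partial normalization of $\sX$ is demi-normal and has the same normalization as $\sX$; see \cite[Propositions 3.3 and 4.2]{Fuj}.

The quantity $\|\cdot\|$ is the minimum norm of \cite{Der}, written $I^{\NA}-J^{\NA}$ in \cite{BHJ}. Applying \cite[Proposition 7.8]{BHJ} on each $X_i$ gives
\begin{equation}\label{norm_eq}
0\leq\tfrac1nJ^{\NA}\leq\|\cdot\|\leq nJ^{\NA}.
\end{equation}
So uniform K-stability means $\sigma>0$, and K-semistability means $\sigma\geq0$. Also $\sigma(X,\Delta;aL)=a^{-1}\sigma(X,\Delta;L)$ for $a\in\Q_{>0}$.

\subsection{On volumes of divisors}

The following facts hold in every characteristic. See \cite[\S1.6 and Theorem 2.2.15]{Laz} for the first two, \cite{FujT,Tak,LM} for the third, and \cite{Cut} for arbitrary fields.

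\begin{thm}\label{vol_thm}
Let $Y$ be an irreducible projective variety of dimension $d$, and let $P$, $Q$ be nef $\Q$-Cartier $\Q$-divisors on $Y$.
\begin{enumerate}
\item $(P\cdot Q^{d-1})\geq(P^d)^{1/d}(Q^d)^{1-1/d}$.
\item $\vol(P-Q)\geq(P^d)-d(P^{d-1}\cdot Q)$.
\item For a big $\Q$-Cartier $\Q$-divisor $N$, the volume $\vol(N)$ is the supremum of $(N'^d)$ over semiample $\Q$-divisors $N'\leq N$ on projective birational models of $Y$.
\end{enumerate}
\end{thm}

\begin{lemma}[{cf.\ \cite[\S3]{BFJ09}}]\label{siu_lem}
Let $Y$ be a normal projective variety of dimension $d$, and let $H$, $G$ be $\Q$-Cartier $\Q$-divisors on $Y$. There is a constant $C$ such that
\[
\vol(P+\tau G)\geq(P^d)+d\tau(P^{d-1}\cdot G)-C\tau^2
\]
for every $\tau\in[0,1]\cap\Q$ and every nef $\Q$-divisor $P\leq H$ on a projective birational model of $Y$.
\end{lemma}

\begin{proof}
Enlarging $H$, we may assume that it is ample. Write $G=H_1-H_2$ with $H_1$, $H_2$ ample. Apply Theorem \ref{vol_thm} (2) to $P+\tau H_1$ and $\tau H_2$, and expand in $\tau$. The coefficients are bounded independently of $P$, since $0\leq(P^j\cdot H_1^a\cdot H_2^b)\leq(H^j\cdot H_1^a\cdot H_2^b)$.
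\end{proof}

\section{Mobile parts of big divisors}\label{mobile_section}

In this section $Y$ is a normal projective variety of dimension $d\geq2$, and $D$ is a Weil $\Q$-divisor on $Y$, not necessarily $\Q$-Cartier. We assume that $D$ is big, that is, $D\sim_\Q H'+\Gamma$ for an ample $\Q$-Cartier $\Q$-divisor $H'$ and some $\Gamma\geq0$. Let $Z_D$ be the union of the singular locus of $Y$ and the intersection of the supports of all such $\Gamma$. The phrase ``for sufficiently divisible $m$'' means ``for all positive multiples $m$ of some positive integer''. For such $m$, the system $|mD|$ is free on $Y\setminus Z_D$.

Put $W_m:=H^0(Y,mD)\subset\Bbbk(Y)$. Let $Y_m\to Y$ be the normalized graph of the rational map given by $W_m$. Define the semiample $\Q$-divisor $P_m$ on $Y_m$ by
\[
\sO_{Y_m}(mP_m)=W_m\cdot\sO_{Y_m}.
\]
It is big for sufficiently divisible $m$. We have $P_m\leq P_{m'}$ if $m$ divides $m'$, and $P_m\leq H$ for any Cartier divisor $H\geq D$. Hence $(P_m^d)$ increases, with respect to divisibility, to a finite limit $V_D$.

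Let $\sF_m$ be the set of prime divisors $F\subset Y_m$ that map into $Z_D$ and satisfy $(P_m^{d-1}\cdot F)>0$.

\begin{thm}[{cf.\ \cite[Theorem B]{Tru}}]\label{mobile_thm}
Let $\eta$ be a nonzero rational $d$-form on $Y$, let $N$ be a $\Q$-Cartier $\Q$-divisor on $Y$, and let $\e>0$. For sufficiently divisible $m$ we have
\[
\sum_{F\in\sF_m}\bigl(1+|\ord_F\eta|+|\ord_FN|\bigr)(P_m^{d-1}\cdot F)<\e.
\]
Here $\ord_F\eta$ is the order of $\eta$ as a form on $Y_m$.
\end{thm}

\begin{lemma}\label{fixed_lem}
Let $N$ be a $\Q$-Cartier $\Q$-divisor on a normal projective birational model $\pi\colon Y'\to Y$. If $\pi_*N\leq D$ on $Y\setminus Z_D$, then $\vol(N)\leq V_D$.
\end{lemma}

\begin{proof}
We first show that a divisor $\Gamma'\sim_\Q D$ which is effective on $Y\setminus Z_D$ is effective. Suppose not, and write $D\sim_\Q H'+\Gamma$ as above. Every prime divisor in $Z_D$ occurs in $\Gamma$. Let $\tau\in(0,1)\cap\Q$ be the largest number such that $\Gamma_\tau:=(1-\tau)\Gamma+\tau\Gamma'$ is effective. Then some prime divisor in $Z_D$ does not occur in $\Gamma_\tau$. This contradicts $D\sim_\Q(1-\tau)H'+\Gamma_\tau$.

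Therefore any semiample $N'\leq N$ satisfies $H^0(mN')\subset W_m$ for sufficiently divisible $m$. This gives $N'\leq P_m$ and $(N'^d)\leq V_D$. Now use Theorem \ref{vol_thm} (3).
\end{proof}

The next proposition is the key estimate. In positive characteristic, its proof is modeled on the subadditivity and the global generation of test ideals; see \cite{HY,Mus}.

\begin{proposition}\label{local_prop}
Let $U\subset Y$ be an affine open subset and let $\xi\in U\setminus Z_D$ be a point of codimension one. Take $x_1,\dots,x_d\in\sO(U)$ such that $\eta_0:=dx_1\wedge\dots\wedge dx_d$ generates $\Omega_Y^d$ at $\xi$. Then there is $c\in\sO(U)$, invertible at $\xi$, such that
\[
\ord_F\eta_0\leq\ord_Fc
\]
for sufficiently divisible $m$ and all $F\in\sF_m$ whose generic point maps into $U$.
\end{proposition}

\begin{proof}
\emph{Step 1: preparation.}
Put $K_Y:=\dv(\eta_0)$, and fix an effective very ample divisor $H$ not containing $\xi$. Replacing $D$ by a $\Q$-linearly equivalent divisor does not change $\sF_m$ for sufficiently divisible $m$. Write $D\sim_\Q H'+\Gamma$ with $\xi\notin\Supp\Gamma$. A large multiple of $H'$ has an effective member that avoids $\xi$ and dominates $K_Y+(d+1)H$. So we may assume that
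\[
D\geq0,\qquad\xi\notin\Supp D,\qquad m_0D\geq K_Y+(d+1)H
\]
for some $m_0>0$ with $m_0D$ integral. Choose $g\in\sO(U)$, invertible at $\xi$, with $\dv(g)\geq(m_0+1)D$ on $U$.

Let $m>m_0$ and $F$ be as in the statement. Put
\[
\lambda:=1-m_0/m,\quad W:=W_m,\quad v:=\ord_F,\quad v(W):=\min_{s\in W}v(s).
\]
Call a coherent subsheaf $\sJ\subset\sO_Y(K_Y+(m-m_0)D)$ \emph{admissible} if $\sJ((d+1)H)$ is globally generated. In that case $\sJ\subset\sJ((d+1)H)\subset W\cdot\sO_Y$, so
\begin{equation}\label{adm_eq}
v(f)\geq v(W)\quad\text{for all }f\in\sJ(U).
\end{equation}
We will use Mumford's criterion \cite[Theorem 1.8.5]{Laz}: if $H_0$ is ample and free on a projective variety, and a coherent sheaf $\mathcal G$ satisfies $H^i(\mathcal G(-iH_0))=0$ for all $i>0$, then $\mathcal G$ is globally generated.

\emph{Step 2: characteristic zero.}
Let $\partial_1,\dots,\partial_d$ be the derivations dual to $dx_1,\dots,dx_d$. We claim that
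\begin{equation}\label{der_eq}
v(g\,\partial_js)\geq v(W)\quad\text{for all }s\in W\setminus\{0\}.
\end{equation}
Take a resolution $\pi\colon Y'\to Y$ on which $\dv(s)$ has simple normal crossings. Put $K_{Y'}:=\dv_{Y'}(\eta_0)$ and
\[
\sJ:=\pi_*\sO_{Y'}\bigl(K_{Y'}+\lceil-\lambda\dv(s)\rceil\bigr).
\]
We have $-\lambda\dv_Y(s)\leq(m-m_0)D$. Kawamata--Viehweg vanishing, in its global and relative forms, gives $H^i(Y,\sJ(lH))=0$ for $i,l>0$. So $\sJ$ is admissible. To see that $f:=g\,\partial_js$ lies in $\sJ(U)$, we need
\[
\ord_G(f\eta_0)+1>\lambda\ord_Gs
\]
for each prime divisor $G$ on $\pi^{-1}(U)$. We have $f\eta_0=\pm g\,ds\wedge\bigwedge_{i\neq j}dx_i$, so this is clear if $\ord_Gs=0$. In general the left side is at least $\ord_Gg+\ord_Gs$. So it suffices to have
\[
m\ord_Gg+m_0\ord_Gs>0\quad\text{when }\ord_Gs\neq0.
\]
This is obvious if $\ord_Gs>0$. If $\ord_Gs<0$, it holds because $g^ms^{m_0+1}\in\sO(U)$. Now \eqref{der_eq} follows from \eqref{adm_eq}.

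Since $(P_m^{d-1}\cdot F)>0$, there are $s_0,\dots,s_{d-1}\in W$ with $v(s_i)=v(W)$ such that the functions $z_i:=s_i/s_0$, $1\leq i\leq d-1$, are algebraically independent on $F$. Independently of $m$ and $F$, fix $y,g'\in\sO(U)$, both invertible at $\xi$, such that $y$ vanishes on $Z_D\cap U$ and $g'\partial_jy/y\in\sO(U)$ for all $j$. As $v(y)>0$, the form
\[
\zeta:=\frac{dy}y\wedge\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_{d-1}}{z_{d-1}}
\]
has order exactly $-1$ along $F$. The function $\zeta/\eta_0$ is a determinant. One row has the entries $\partial_jy/y$. The other rows have the entries $\partial_js_i/s_i-\partial_js_0/s_0$, whose values are at least $-v(g)$ by \eqref{der_eq}. Hence
\[
-1\geq v(\eta_0)-v(g')-(d-1)v(g),
\]
and we can take $c:=g'g^{d-1}$.

\emph{Step 3: characteristic $p>0$.}
Let $q=p^e$, where $e$ is large depending on $m$ and $F$. Each $h\in\Bbbk(Y)$ has a unique expansion
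\[
h=\sum_{\alpha\in\{0,\dots,q-1\}^d}h_\alpha^q\,x^\alpha,\qquad h_\alpha\in\Bbbk(Y).
\]
Put $\beta:=(q-1,\dots,q-1)$ and $\Phi(h):=h_\beta$. The map $\Phi$ is additive, and
\[
\Phi(a^qh)=a\,\Phi(h),\qquad h_\alpha=\Phi(x^{\beta-\alpha}h).
\]
The map $T(h\eta_0):=\Phi(h)\eta_0$ is the trace of the $e$-th Frobenius on rational $d$-forms. It does not depend on the coordinates \cite[\S1.3]{BK}. Let $G$ be a prime divisor on a normal model of $Y$, and let $y_1,\dots,y_d$ be \'etale coordinates at its generic point, with $y_1$ a uniformizer and the others units. Computing in these coordinates, we see that $T$ preserves regularity along $G$, and that
\begin{equation}\label{trace_eq}
T\bigl((y_1\cdots y_d)^{q-1}dy_1\wedge\dots\wedge dy_d\bigr)=dy_1\wedge\dots\wedge dy_d.
\end{equation}
We also use the following consequence of Serre vanishing and Mumford's criterion. If $\mathcal G$ is coherent and $H_0$ is ample and free on a $d$-dimensional projective variety, then
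\begin{equation}\label{gg_eq}
(\Fr^e_*\mathcal G)((d+1)H_0)\text{ is globally generated for }e\gg0.
\end{equation}

Put $S_k:=H^0(Y_m,kmP_m)\subset H^0(Y,kmD)$. The ring $S:=\bigoplus_kS_k$ is finite over the subring generated by $W$. Thus $S_{a+b}=S_aS_b$ for all large $a$ and all $b\geq0$. We claim that
\begin{equation}\label{coef_eq}
v(gh_\alpha)\geq v(W)\quad\text{for all }h\in S_q\text{ and all }\alpha.
\end{equation}
By additivity, we may assume that $h=h'h''$ with $h'\in S_{q'}$ and $h''\in S_{q-q'}$, where $q':=\lfloor\lambda q\rfloor$. Let $\sJ$ be the image of the $\sO_Y$-linear map
\[
\Fr^e_*\sO_Y(K_Y)\to\Bbbk(Y),\qquad f\mapsto\Phi(h'f).
\]
Since $\dv(h')\geq-q(m-m_0)D$ and $T$ preserves regularity in codimension one, we have $\sJ\subset\sO_Y(K_Y+(m-m_0)D)$. So $\sJ$ is admissible, by \eqref{gg_eq} for $\sO_Y(K_Y)$. For $q\geq m$ we have $(q-q')m\leq q(m_0+1)$, so $g^qh''\in\sO(U)$. Also $K_Y$ is effective on $U$. Therefore
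\[
gh_\alpha=\Phi(h'\cdot g^qh''x^{\beta-\alpha})\in\sJ(U),
\]
and \eqref{coef_eq} follows from \eqref{adm_eq}.

For $h^{(0)},\dots,h^{(d)}\in S_q$ we have
\[
\Phi(h^{(0)}\cdots h^{(d)})=\sum_{\alpha_0,\dots,\alpha_d}h^{(0)}_{\alpha_0}\cdots h^{(d)}_{\alpha_d}\,\Phi(x^{\alpha_0+\dots+\alpha_d}).
\]
The last factor is zero or a monomial in the $x_j$, so it lies in $\sO(U)$. Since $S_{q(d+1)}=S_q^{d+1}$, we get from \eqref{coef_eq} that
\begin{equation}\label{prod_eq}
v(\Phi(h))\geq(d+1)\bigl(v(W)-v(g)\bigr)\quad\text{for all }h\in S_{q(d+1)}.
\end{equation}

The morphism $Y_m\to\bar Y:=\operatorname{Proj}S$ is birational, the variety $\bar Y$ is normal, and $mP_m$ comes from an ample and free divisor on $\bar Y$. The divisor $F$ is not contracted. So the valuation ring $\sO_v$ is a local ring of $\bar Y$. Take $s_0\in W$ with $v(s_0)=v(W)$. By \eqref{gg_eq} for $\sO_{\bar Y}$, every element of $s_0^{q(d+1)}\sO_v$ is a sum of elements $a^qh$ with $a\in\sO_v$ and $h\in S_{q(d+1)}$. Hence \eqref{prod_eq} gives
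\[
v(\Phi(f))\geq-(d+1)v(g)\quad\text{for all }f\in\sO_v.
\]
If $q-1\geq v(\eta_0)$, then \eqref{trace_eq} for $G=F$ provides $f\in\sO_v$ with $v(\Phi(f)\eta_0)=0$. Thus $v(\eta_0)\leq(d+1)v(g)$, and we can take $c:=g^{d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mobile_thm}]
Put $w(F):=1+|\ord_F\eta|+|\ord_FN|$. Cover $Y$ by finitely many nonempty affine open sets $U$ on which a multiple of $N$ is principal. Let $\mathfrak c_U\subset\sO(U)$ be the ideal of all $c$ such that $w(F)\leq\ord_Fc$ for sufficiently divisible $m$ and all $F\in\sF_m$ whose generic point maps into $U$.

Let $\xi\in U\setminus Z_D$ have codimension one. We claim that some element of $\mathfrak c_U$ is invertible at $\xi$. Since $\Bbbk$ is perfect, we can choose $x_1,\dots,x_d$ as in Proposition \ref{local_prop} with $x_1$ a uniformizer at $\xi$. Let $c$ be given by that proposition, and let $y\in\sO(U)$ vanish on $Z_D\cap U$ but not at $\xi$. The form $\eta_0$ is regular along $F$, and $\eta_0/x_1$ has at most a simple pole. Hence
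\[
1,\ \ord_F\eta_0,\ \ord_Fx_1\ \in\ [0,\ord_F(cy)].
\]
Every nonzero rational function can be written as $x_1^ka/b$, with $k\in\Z$ and $a,b\in\sO(U)$ invertible at $\xi$. Applying this to $\eta/\eta_0$ and to an equation of a multiple of $N$ proves the claim.

Let $Z\subsetneq Y$ be the union of the closures of the zero loci of the ideals $\mathfrak c_U$. By the claim, every prime divisor in $Z$ lies in $Z_D$. Some power $I_Z^k$ of the ideal of $Z$ is contained in $\mathfrak c_U$ on each $U$. Let $G$ be the effective Cartier divisor defined by $I_Z^k$ on its normalized blowup. As $I_Z^k(U)$ is finitely generated, we have $w(F)\leq\ord_FG$ for sufficiently divisible $m$ and all $F\in\sF_m$. So the sum in the theorem is at most $(P_m^{d-1}\cdot G)$. By Lemmas \ref{fixed_lem} and \ref{siu_lem},
\[
V_D\geq\vol(P_m+\tau G)\geq(P_m^d)+d\tau(P_m^{d-1}\cdot G)-C\tau^2
\]
with $C$ independent of $m$ and $\tau$. We conclude by first taking $\tau>0$ small, and then $m$ so divisible that $V_D-(P_m^d)\leq\tau^2$.
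\end{proof}

\section{Test configurations of normal pairs}\label{tc_section}

Throughout this section, $(X,\Delta)$ is a normal projective log canonical pair of dimension $n$, and $L$ is an ample $\Q$-Cartier $\Q$-divisor with $V=(L^n)$.

\subsection{Potentials}

We recall the formalism of \cite[\S\S4, 6, 7]{BHJ}. Let $t$ be the coordinate of $\pr^1$. A \emph{model} is a normal projective $\G_m$-variety $\sY$ with an equivariant birational morphism to $X\times\pr^1$ that is an isomorphism away from $t=0$. Let $\sV$ be the set of irreducible components of the central fibers $\sY_0$ of all models, each identified with its strict transforms. Let $F_0\in\sV$ be $X\times\{0\}$.

For $F\in\sV$, put $b_F:=\ord_Ft$, and let $v_F$ be the restriction of $b_F^{-1}\ord_F$ to $\Bbbk(X)$. It determines $F$, since
\begin{equation}\label{gauss_eq}
b_F^{-1}\ord_F\Bigl(\sum_\lambda f_\lambda t^\lambda\Bigr)=\min_\lambda\bigl(v_F(f_\lambda)+\lambda\bigr)\qquad(f_\lambda\in\Bbbk(X)).
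\end{equation}
The valuation $v_{F_0}$ is trivial. The other $v_F$ are exactly the valuations $a\ord_G$, where $a\in\Q_{>0}$ and $G$ is a prime divisor over $X$. Put $A(F):=aA_{(X,\Delta)}(G)\geq0$ and $A(F_0):=0$. On every model,
\begin{equation}\label{can_eq}
K_{\sY/\pr^1}+\Delta_\sY=(K_X+\Delta)+\sum_{F\subset\sY_0}\bigl(b_FA(F)+b_F-1\bigr)F.
\end{equation}

A \emph{vertical divisor} is a $\Q$-Cartier $\Q$-divisor $u$ supported on the central fiber of a model, taken up to pullback. We identify it with the bounded function $u(F):=b_F^{-1}\ord_Fu$ on $\sV$. Thus a constant $a\in\Q$ is the divisor $a\sY_0$. The maximum of two vertical divisors is a vertical divisor, as one sees by blowing up the sum of two fractional ideals. If $\Sigma\subset\sV$ is finite and $F\in\Sigma$, then some vertical divisor restricts on $\Sigma$ to the indicator function of $F$. To see this, blow up $F$ on a model containing $\Sigma$.

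A \emph{potential} is a vertical divisor $\f$ such that $L_\f:=L+\f$ is semiample over $\pr^1$. The set $\sH(L)$ of potentials is the set of normal semiample test configurations up to pullback. Using generating sections of the form $s_jt^{-\lambda_j}$ over $\A^1$, one sees that the potentials are exactly the functions
\begin{equation}\label{FS_eq}
\f(F)=\frac1m\max_j\bigl(\lambda_j-v_F(s_j)\bigr),
\end{equation}
where $\lambda_j\in\Z$ and the $s_j\in H^0(X,mL)$ are finitely many nonzero sections without common zeros. Here $m$ may be replaced by any multiple. The set $\sH(L)$ contains the rational constants and is closed under maxima and rational convex combinations. We always have $\f\leq\f(F_0)$, and we call $\f$ \emph{normalized} if $\f(F_0)=0$.

If $\f\geq0$, we may discard the terms with $\lambda_j<0$ in \eqref{FS_eq} and include a basis of $H^0(X,mL)$ with $\lambda_j=0$. So in that case $L_\f$ is semiample on the whole model.

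For $\f,\psi\in\sH(L)$ and $\theta\in\ND(X)_\R$, put
\begin{gather*}
\MA(\f):=V^{-1}\sum_Fb_F(L_\f^n\cdot F)\,\delta_F,\qquad\Ent(\f):=\int A\,\MA(\f),\\
E(\f):=\frac{(L_\f^{n+1})}{(n+1)V},\qquad J(\f):=\f(F_0)-E(\f),\\
R_\theta(\f):=V^{-1}(\theta\cdot L_\f^n)-n\mu_\theta(L)E(\f),\qquad M(\f):=\Ent(\f)+R_{K_X+\Delta}(\f),\\
I(\f,\psi):=\int(\f-\psi)\bigl(\MA(\psi)-\MA(\f)\bigr).
\end{gather*}
Here $\MA(\f)$ is a finitely supported probability measure on $\sV$, and $\int u\,\MA(\f)=V^{-1}(u\cdot L_\f^n)$ for vertical $u$. Adding a constant to $\f$ adds that constant to $E(\f)$ and does not change the other quantities. The invariants of Definition \ref{K_dfn} are $J^{\NA}=J(\f)$,
\[
\|\f\|=R_L(\f)=E(\f)-\int\f\,\MA(\f),
\]
and, by \eqref{can_eq},
\[
\DF_\Delta(\f)=M(\f)+V^{-1}\sum_F(b_F-1)(L_\f^n\cdot F)\geq M(\f).
\]
By \eqref{norm_eq}, a normalized potential satisfies
\begin{equation}\label{IJ_eq}
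J(\f)\leq\int(-\f)\,\MA(\f)\leq(n+1)J(\f).
\end{equation}

If $N_1,\dots,N_{n-1}$ are nef over $\pr^1$, then $(u^2\cdot N_1\cdots N_{n-1})\leq0$ for every vertical $u$ \cite[Lemma 6.14]{BHJ}. So the Cauchy--Schwarz inequality applies to these quadratic forms. It also follows that the numbers $V^{-1}((\psi-\f)\cdot L_\f^{n-j}\cdot L_\psi^j)$, $0\leq j\leq n$, are non-increasing in $j$. Their mean is $E(\psi)-E(\f)$. Thus
\begin{equation}\label{concave_eq}
\int(\psi-\f)\,\MA(\psi)\leq E(\psi)-E(\f)\leq\int(\psi-\f)\,\MA(\f).
\end{equation}
In particular $E$ is monotone and concave, and $J$ is convex.

Put $Q_\f(u):=-V^{-1}(u^2\cdot L_\f^{n-1})\geq0$. Since
\[
I(\f,\psi)=-V^{-1}\sum_{j=0}^{n-1}\bigl((\f-\psi)^2\cdot L_\f^j\cdot L_\psi^{n-1-j}\bigr),
\]
we have
\begin{equation}\label{QI_eq}
Q_{(1-\tau)\f+\tau\psi}(\f-\psi)\leq I(\f,\psi)\qquad(\tau\in[0,1]\cap\Q).
\end{equation}

The next two lemmas are standard. We include proofs that work in any characteristic.

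\begin{lemma}\label{basic_lem}
Let $\f,\psi,\f_0,\dots,\f_n$ be normalized potentials, and put $B:=\max_iJ(\f_i)$.
\begin{enumerate}
\item We have $0\leq-(\f_0\cdot L_{\f_1}\cdots L_{\f_n})\lesssim VB$. Consequently,
$0\leq-((\f_0-\f_1)^2\cdot L_{\f_2}\cdots L_{\f_n})\lesssim VB$.
\item $|R_\theta(\f)|\lesssim\|\theta\|_LJ(\f)$.
\item $\int(-\psi)\,\MA(\f)\lesssim\sqrt{J(\f)\max\{J(\f),J(\psi)\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\chi$ be the mean of the $\f_i$. Expanding $-(n+1)^{n+1}(\chi\cdot L_\chi^n)$ gives a sum of nonnegative terms, one of which is $-(\f_0\cdot L_{\f_1}\cdots L_{\f_n})$. Now use \eqref{IJ_eq} and $J(\chi)\leq B$. For the second assertion, write one factor $\f_0-\f_1$ as $L_{\f_0}-L_{\f_1}$.

(2) We have $E(\f)=-J(\f)$, $|\mu_\theta(L)|\leq\|\theta\|_L$, and
\begin{equation}\label{expand_eq}
(\theta\cdot L_\f^n)=\sum_{j=0}^{n-1}(\f\cdot\theta\cdot L_\f^j\cdot L^{n-1-j}).
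\end{equation}
Since $-\f$ is effective and $\|\theta\|_LL\pm\theta$ are nef, the claim follows from (1).

(3) As $(\psi\cdot L^n)=0$, we have $(\psi\cdot L_\f^n)=\sum_{j=0}^{n-1}(\psi\cdot\f\cdot L_\f^j\cdot L^{n-1-j})$. Apply the Cauchy--Schwarz inequality and (1) to each term.
\end{proof}

\begin{lemma}[{cf.\ \cite[\S\S7, 8]{BHJ}}]\label{base_lem}
For $a\in\Z_{>0}$, let $\f^{[a]}$ be obtained by replacing each $\lambda_j$ in \eqref{FS_eq} by $a\lambda_j$. This operation multiplies $E$, $\|\cdot\|$ and $M$ by $a$, and $\DF_\Delta(\f^{[a]})=M(\f^{[a]})$ for sufficiently divisible $a$. Consequently,
\[
\sigma(X,\Delta;L)=\sup\{\delta\in\R\mid M\geq\delta\|\cdot\|\text{ on }\sH(L)\},
\]
and this number is finite.
\end{lemma}

\begin{proof}
Let $\f$ be defined on $\sY$, and let $g\colon\sY'\to\sY$ be the normalized base change by $t\mapsto t^a$. Then $\sY'$ is a model, $g$ is finite of degree $a$, and $\f^{[a]}=g^*\f$. So $E$ and $R_\theta$ are multiplied by $a$.

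A component $F'$ of $\sY'_0$ over $F$ has $v_{F'}=av_F$. Hence $F'$ is unique and $A(F')=aA(F)$. From $g_*\sY'_0=\sY_0$ we get $g_*(b_{F'}F')=b_FF$, so $F'$ and $F$ have the same mass. Thus $\Ent$ is multiplied by $a$. If $av_F$ takes integer values, then $b_{F'}=1$ by \eqref{gauss_eq}. This proves the assertion on $\DF_\Delta$, and hence the formula for $\sigma$.

We have $\sigma>-\infty$ by $\Ent\geq0$ and Lemma \ref{basic_lem} (2). We have $\sigma<\infty$ because the deformation to the normal cone of a smooth point gives a potential of positive norm.
\end{proof}

\subsection{Prescribing the masses}

\begin{proposition}\label{sweep_prop}
Let $\Sigma\subset\sV$ be a finite set containing $F_0$. For every $\f\in\sH(L)$ and $\e>0$, there is $\psi\in\sH(L)$ such that
\[
\f\leq\psi\leq\f(F_0),\qquad\psi|_\Sigma=\f|_\Sigma,\qquad\int_{\sV\setminus\Sigma}(1+A)\,\MA(\psi)<\e.
\]
\end{proposition}

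\begin{proof}
Adding a constant, we may assume that $\f\geq1$. Take a model $\sY$ that contains $\Sigma$ and on which $\f$ is defined. Put $a:=\f(F_0)+1$ and
\[
D:=L+\sum_{F\in\Sigma}\f(F)b_FF+\sum_{F\subset\sY_0,\,F\notin\Sigma}ab_FF.
\]
Then $L+1\leq L_\f\leq D\leq L+a$. The divisor $L+1$ is the pullback of an ample divisor on $X\times\pr^1$, so $D$ is big. We apply Section \ref{mobile_section} to $Y=\sY$ and $D$, with $m$ sufficiently divisible.

Since $L_\f$ is semiample, we have $L_\f\leq P_m\leq L+a$, and $|mD|$ is free away from $\sY_0$. The space $W_m$ is $\G_m$-invariant. Hence $Y_m$ is a model, and $P_m=L_\psi$ for a potential $\psi\geq\f$. The pushforward of $P_m$ to $\sY$ is at most $D$. So $\psi=\f$ on $\Sigma$, and $\psi\leq\psi(F_0)=\f(F_0)<a$.

In particular, a component $F\notin\Sigma$ of $\sY_0$ is a fixed component of $|mD|$, so it lies in $Z_D$. The exceptional divisors of $Y_m\to\sY$ also map into $Z_D$. Thus every $F\notin\Sigma$ in the support of $\MA(\psi)$ belongs to $\sF_m$.

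Take a nonzero rational $n$-form $\eta_X$ on $X$. Put $\eta:=\eta_X\wedge dt/t$, and let $N$ be the pullback of $\dv(\eta_X)+\Delta$ to $\sY$. By \eqref{can_eq},
\[
b_F=\ord_F\sY_0,\qquad b_FA(F)=1+\ord_F\eta-\ord_FN.
\]
The last assertion follows from Theorem \ref{mobile_thm}, applied to $N$ and to $\sY_0$.
\end{proof}

Let $\rho$ be a finitely supported probability measure on $\sV$. We say that a sequence of potentials $\psi_k$ \emph{approximates} $\rho$ if the functions $\psi_k$ are uniformly bounded and
\[
\sum_{F\in\sV}(1+A(F))\,\bigl|\MA(\psi_k)(F)-\rho(F)\bigr|\to0.
\]
This implies $\Ent(\psi_k)\to\int A\,d\rho$, and it is preserved when the $\psi_k$ are normalized. To find such sequences, we use the variational method of \cite{BBGZ,BFJ15}. Put
\[
\Lambda_\rho(\f):=E(\f)-\int\f\,d\rho.
\]
By a \emph{maximizing sequence} for $\rho$ we mean a uniformly bounded sequence of potentials along which $\Lambda_\rho$ tends to its supremum.

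\begin{lemma}\label{var_lem}
The supremum of $\Lambda_\rho$ is finite, and maximizing sequences exist. Every maximizing sequence $(\f_k)$ has the following properties.
\begin{enumerate}
\item $\int u\,\MA(\f_k)\to\int u\,d\rho$ for every vertical divisor $u$.
\item If $\int_{\sV\setminus\Sigma}(1+A)\,\MA(\f_k)\to0$ for some finite set $\Sigma\supset\Supp\rho$, then $(\f_k)$ approximates $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is an integer $T>0$ with $v_F(s)\leq mT$ for all $F\in\Supp\rho$, all $m$ and all nonzero $s\in H^0(X,mL)$. To see this, take the degree of $\dv(s)$ on a normal projective variety over $X$ that carries the corresponding prime divisors. By \eqref{FS_eq}, a normalized $\f$ is at least $-T$ on $\Supp\rho$. Hence $\Lambda_\rho(\f)\leq\Lambda_\rho(\max\{\f,-T\})\leq T$. This proves the first sentence.

(1) Let $f\geq1$ be a vertical divisor. As in the previous proof, the divisors $P_m$ attached to $L+f$ have the form $L_\psi$ for potentials $\psi\leq f$. So Lemma \ref{fixed_lem} gives
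\[
\frac{\vol(L+f)}{(n+1)V}\leq\sup_{\psi\leq f}E(\psi)\leq\sup\Lambda_\rho+\int f\,d\rho.
\]
Adding a constant, we may assume that $\f_k\geq1+\sup|u|$ for all $k$. Then the $L_{\f_k}$ are nef and bounded above by a fixed divisor. Take $f:=\f_k+\tau u$ with $\tau\in(0,1]\cap\Q$. Lemma \ref{siu_lem} gives
\[
\tau\Bigl(\int u\,\MA(\f_k)-\int u\,d\rho\Bigr)\leq\sup\Lambda_\rho-\Lambda_\rho(\f_k)+C\tau^2,
\]
with $C$ independent of $k$ and $\tau$. Let $k\to\infty$ and then $\tau\to0$. Repeating this for $-u$ proves (1).

(2) Apply (1) to vertical divisors that restrict to indicator functions on $\Sigma$. They are bounded, so $\MA(\f_k)(F)\to\rho(F)$ for each $F\in\Sigma$.
\end{proof}

\begin{thm}\label{mass_thm}
Every finitely supported probability measure $\rho$ on $\sV$ is approximated by a sequence $\psi_k\in\sH(L)$. If $\rho\leq2^n\MA(\f)$ for some $\f\in\sH(L)$, then any such sequence satisfies $\limsup_kJ(\psi_k)\lesssim J(\f)$.
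\end{thm}

\begin{proof}
Apply Proposition \ref{sweep_prop} to the $k$-th term of a maximizing sequence, with $\Sigma:=\Supp\rho\cup\{F_0\}$ and $\e:=1/k$. Since $E$ is monotone, the result is again a maximizing sequence. It approximates $\rho$ by Lemma \ref{var_lem} (2).

For the second assertion, normalize $\f$ and $\psi_k$. By \eqref{IJ_eq},
\[
J(\psi_k)\leq\int(-\psi_k)\,\MA(\psi_k)\leq2^n\int(-\psi_k)\,\MA(\f)+o(1).
\]
By Lemma \ref{basic_lem} (3), the finite number $x:=\limsup_kJ(\psi_k)$ satisfies $x\lesssim\sqrt{J(\f)\max\{J(\f),x\}}$. Hence $x\lesssim J(\f)$.
\end{proof}

\subsection{An inequality of Poincar\'e type}

The use of an auxiliary Monge--Amp\`ere equation in the next proof is borrowed from the estimates for Green's functions in K\"ahler geometry; see \cite{GPS}.

\begin{proposition}\label{poincare_prop}
For $\f\in\sH(L)$, $\theta\in\ND(X)_\R$ and any vertical divisor $u$,
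\[
V^{-1}\bigl|\bigl(u\cdot(\theta-\mu_\theta(L)L_\f)\cdot L_\f^{n-1}\bigr)\bigr|\lesssim\|\theta\|_L\sqrt{J(\f)Q_\f(u)}.
\]
\end{proposition}

\begin{proof}
Neither side changes when a constant is added to $\f$ or to $u$. So we may assume that $\f$ is normalized and that $0$ is a median of $u$ for $\MA(\f)$. Put $u_\pm:=\max\{\pm u,0\}$. These are effective divisors without common components. Hence $(u_+\cdot u_-\cdot L_\f^{n-1})\geq0$, and
\[
Q_\f(u_+)+Q_\f(u_-)\leq Q_\f(u).
\]
It is therefore enough to treat the case where $u\geq0$ and the set $\{u>0\}$ has mass at most $1/2$.

In this case the left side of the asserted inequality is at most
\[
\|\theta\|_LV^{-1}\bigl(u\cdot(L+L_\f)\cdot L_\f^{n-1}\bigr)\leq\|\theta\|_L\Bigl(2\int u\,\MA(\f)+\sqrt{Q_\f(u)Q_\f(\f)}\Bigr),
\]
where we used $L=L_\f-\f$. We have $Q_\f(\f)\lesssim J(\f)$ by Lemma \ref{basic_lem} (1). It remains to bound the integral.

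Choose a probability measure $\rho\leq2\MA(\f)$ that equals $2\MA(\f)$ on $\{u>0\}$. By Theorem \ref{mass_thm}, it is approximated by normalized potentials $\psi_k$ with $\limsup_kJ(\psi_k)\lesssim J(\f)$. Theorem \ref{vol_thm} (1), applied on each component of the central fiber, gives
\[
V^{-1}(u\cdot L_{\psi_k}\cdot L_\f^{n-1})\geq\sum_{F\in\Supp\MA(\f)}u(F)\,\MA(\psi_k)(F)^{1/n}\MA(\f)(F)^{1-1/n}.
\]
The right side tends to $2^{1/n}\int u\,\MA(\f)$. Hence
\begin{align*}
(2^{1/n}-1)\int u\,\MA(\f)&\leq\liminf_kV^{-1}\bigl(u\cdot(\psi_k-\f)\cdot L_\f^{n-1}\bigr)\\
&\leq\liminf_k\sqrt{Q_\f(u)Q_\f(\psi_k-\f)}\lesssim\sqrt{Q_\f(u)J(\f)},
\end{align*}
again by Lemma \ref{basic_lem} (1).
\end{proof}

\begin{corollary}\label{R_cor}
For $\f,\psi\in\sH(L)$ and $\theta\in\ND(X)_\R$,
\[
|R_\theta(\psi)-R_\theta(\f)|\lesssim\|\theta\|_L\sqrt{\max\{J(\f),J(\psi)\}\,I(\f,\psi)}.
\]
\end{corollary}

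\begin{proof}
Put $u:=\psi-\f$ and $\f_\tau:=\f+\tau u$. The polynomial $\tau\mapsto R_\theta(\f_\tau)$ has derivative
\[
nV^{-1}\bigl(u\cdot(\theta-\mu_\theta(L)L_{\f_\tau})\cdot L_{\f_\tau}^{n-1}\bigr).
\]
For rational $\tau\in[0,1]$, this obeys the required bound by Proposition \ref{poincare_prop}, \eqref{QI_eq} and the convexity of $J$. By continuity it does so on all of $[0,1]$.
\end{proof}

\section{Uniform K-stability of non-normal pairs}\label{glue_section}

We first show that a test configuration can be made trivial along the reduced part of the boundary, with an arbitrarily small change in its invariants.

\begin{proposition}\label{cut_prop}
Let $(X,\Delta)$ and $L$ be as in Section \ref{tc_section}. Let $D_1,\dots,D_r$ be distinct prime divisors with coefficient one in $\Delta$, and let $\f\geq0$ be a potential. Then there are potentials $\psi_k\geq0$ with the following properties.
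\begin{enumerate}
\item For all $j$ and $k$, the function $\psi_k$ vanishes at some $F\in\sV$ for which $v_F$ is a positive multiple of $\ord_{D_j}$.
\item $E(\psi_k)\to E(\f)$, $\|\psi_k\|\to\|\f\|$ and $M(\psi_k)\to M(\f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a positive integer $B\geq\f(F_0)$ and a nonzero section $s\in H^0(X,mL)$ that vanishes on all $D_j$. Put $\rho:=\MA(\f)$ and $\Sigma:=\Supp\rho\cup\{F_0\}$. For $k\geq1$, put
\[
\chi_k(F):=\min\Bigl\{\frac{v_F(s)}{mk},B\Bigr\},\qquad\f_k:=\Bigl(1-\frac1k\Bigr)\f-\chi_k.
\]
By \eqref{FS_eq}, the function $-k\chi_k$ is a potential. So $\f_k$ is a convex combination of two potentials, and $\MA(\f_k)\geq(1-1/k)^n\rho$. The functions $\f-\f_k$ take values in $[0,2B]$ and tend to zero pointwise. By \eqref{concave_eq},
\[
0\leq E(\f)-E(\f_k)\leq\int(\f-\f_k)\,\MA(\f_k)\to0.
\]

Let $G_{j,k}\in\sV$ correspond to the valuation $mkB\ord_{D_j}$. Then $A(G_{j,k})=0$, and $\chi_l(G_{j,k})=B$ for $l\leq k$. In particular $\f_k(G_{j,k})\leq0$. Apply Proposition \ref{sweep_prop} to the potential $\max\{\f_k,0\}$, the set $\Sigma\cup\{G_{1,k},\dots,G_{r,k}\}$ and $\e=1/k$. We obtain potentials $\psi_k$ with
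\[
\max\{\f_k,0\}\leq\psi_k\leq B,\qquad\psi_k\leq\f\text{ on }\Sigma,\qquad\psi_k(G_{j,k})=0.
\]
This gives (1).

By \eqref{concave_eq}, we have $E(\f_k)\leq E(\psi_k)\leq E(\f)$, and $\f$ maximizes $\Lambda_\rho$. Hence $E(\psi_k)\to E(\f)$, and $(\psi_k)$ is a maximizing sequence for $\rho$. For fixed $l$, Lemma \ref{var_lem} (1) yields
\[
\limsup_kB\sum_j\MA(\psi_k)(G_{j,k})\leq\lim_k\int\chi_l\,\MA(\psi_k)=\int\chi_l\,d\rho.
\]
The right side tends to zero as $l\to\infty$. So the masses of the $G_{j,k}$ tend to zero. Since $A(G_{j,k})=0$, we get $\int_{\sV\setminus\Sigma}(1+A)\,\MA(\psi_k)\to0$. By Lemma \ref{var_lem} (2), the sequence $(\psi_k)$ approximates $\MA(\f)$. Thus $\Ent(\psi_k)\to\Ent(\f)$ and $I(\f,\psi_k)\to0$. As $J(\psi_k)\leq B$, Corollary \ref{R_cor} gives $R_\theta(\psi_k)\to R_\theta(\f)$ for every $\theta$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{glue_thm}]
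Put $w_i:=(L_i^n)/(L^n)$, $\mu_i:=\mu_{K_{X_i}+\Delta_i}(L_i)$ and $\sigma_i:=\sigma(X_i,\Delta_i;L_i)$. Then $\mu:=\mu_{K_X+\Delta}(L)$ equals $\sum_iw_i\mu_i$. A semiample test configuration $(\sX,\sL)$ of $(X,L)$ induces potentials $\f_i\in\sH(L_i)$. By Definition \ref{K_dfn},
\begin{equation}\label{sum_eq}
\begin{split}
\DF_\Delta(\sX,\sL)&=\sum_iw_i\bigl(\DF_{\Delta_i}(\f_i)+n(\mu_i-\mu)E(\f_i)\bigr),\\
\|(\sX,\sL)\|&=\sum_iw_i\|\f_i\|.
\end{split}
\end{equation}
If $L$ is slope-balanced, this gives $\sigma(X,\Delta;L)\geq\min_i\sigma_i$.

Conversely, suppose that $\DF_\Delta\geq\delta\|\cdot\|$ on all semiample test configurations of $(X,L)$, for some $\delta\in\R$. We claim that
\begin{equation}\label{free_eq}
\sum_iw_i\bigl(M(\f_i)-\delta\|\f_i\|+n(\mu_i-\mu)E(\f_i)\bigr)\geq0
\end{equation}
for \emph{arbitrary} potentials $\f_i\in\sH(L_i)$ with $\f_i\geq0$.

By Proposition \ref{cut_prop}, we may assume that $\f_i$ vanishes at a positive multiple of $\ord_G$, for every component $G\subset X_i$ of $D_{\bar X}$. This property is preserved by $\f_i\mapsto\f_i^{[a]}$. So by Lemma \ref{base_lem} we may also assume that $M(\f_i)=\DF_{\Delta_i}(\f_i)$ for all $i$. For a suitable $m$ with $mL$ very ample on $X$, we can write
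\[
\f_i(F)=\frac1m\max\Bigl\{0,\ \max_j\bigl(\lambda_{ij}-v_F(s_{ij})\bigr)\Bigr\}
\]
with $s_{ij}\in H^0(X_i,mL_i)$ and $\lambda_{ij}\in\Z_{>0}$, where the set of indices $j$ may be empty. The vanishing property of $\f_i$ forces each $s_{ij}$ to vanish on $D_{\bar X}\cap X_i$. Hence $s_{ij}$, extended by zero to the other components of $\bar X$, is a section of $mL$ on $X$.

Take a positive integer $l\geq\max\lambda_{ij}$. Consider the ideal
\[
(t^l)+\sum_{i,j}t^{l-\lambda_{ij}}(s_{ij})\subset\sO_{X\times\A^1},
\]
extended trivially to $X\times\pr^1$. Let $\sX$ be its blowup, with exceptional Cartier divisor $\sE$, and put $\sL:=L+(l\sX_0-\sE)/m$. The ideal twisted by $mL$ is globally generated over $\A^1$. So $(\sX,\sL)$ is a semiample test configuration of $(X,L)$, and it induces the given $\f_i$. Now \eqref{free_eq} follows from \eqref{sum_eq}.

If $L$ is not slope-balanced, choose $i$ with $\mu_i<\mu$. Taking $\f_i=1$ and all other potentials zero contradicts \eqref{free_eq}. So no such $\delta$ exists, and the threshold is $-\infty$. If $L$ is slope-balanced, taking all potentials but one to be zero gives $\delta\leq\sigma_i$ for every $i$.
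\end{proof}

\begin{example}[{cf.\ \cite[Theorem 7.1]{LW}}]\label{curve_ex}
Let $X$ consist of two elliptic curves $X_1$, $X_2$ meeting at one node. Then $K_X$ is ample, of degree one on each component. Let $L_a$ have degree $1-a$ on $X_1$ and $1+a$ on $X_2$, where $a\in(0,1)\cap\Q$. Then $L_a\to K_X$ as $a\to0$, but no $L_a$ is slope-balanced.

The instability can be seen directly. Blow up $X_1\times\{0\}$ in $X\times\pr^1$, with exceptional divisor $\sE$, and put $\sL:=L_a-a\sE$. This is relatively ample. On the normalization,
\[
(\sL^2)=-2a(1-a)-a^2,\qquad\bigl(\sL\cdot(K_{\sY/\pr^1}+\Delta_\sY)\bigr)=-a.
\]
So the Donaldson--Futaki invariant is $-a^2/4<0$. Thus \cite[Theorem 1.1]{Fuj}, in the version cited here, needs an extra hypothesis when $X$ is reducible. The last step in the proof of \cite[Proposition 6.1]{Fuj} requires the divisor $N$ there to have the same slope on all components. The irreducible case is not affected.
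\end{example}

\section{Perturbing polarizations}\label{perturb_section}

We now transport a test configuration from one polarization to a nearby one.

\begin{proposition}\label{perturb_prop}
Let $(X,\Delta)$ and $L$ be as in Section \ref{tc_section}. Let $0<\e\leq1$, and let $N$ be an ample $\Q$-Cartier $\Q$-divisor with $\e L-N$ nef. Put $L':=L+N$. For every $\f\in\sH(L)$, there are $\psi_k\in\sH(L')$ with
\begin{align*}
\limsup_k|M'(\psi_k)-M(\f)|&\lesssim\e\|K_X+\Delta\|_L\|\f\|,\\
\limsup_k\bigl|\|\psi_k\|'-\|\f\|\bigr|&\lesssim\e\|\f\|,
\end{align*}
where a prime marks a quantity formed with respect to $L'$. Consequently, with $\sigma(\cdot)=\sigma(X,\Delta;\cdot)$,
\begin{equation}\label{oneside_eq}
\sigma(L')-\sigma(L)\lesssim\e\bigl(|\sigma(L')|+\|K_X+\Delta\|_L\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\f$ is normalized. Put $B:=J(\f)$, which is comparable to $\|\f\|$ by \eqref{norm_eq}. Since $N$ is ample, $\f$ also belongs to $\sH(L')$.

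\emph{Step 1: changing the polarization with $\f$ fixed.}
We have
\[
V\leq V'\leq(1+\e)^nV,\qquad\mu_\theta(L')=\mu_\theta(L)+O(\e\|\theta\|_L).
\]
Consider the identity \eqref{expand_eq} for $L'$ and the identity
\[
\bigl((L'_\f)^{n+1}\bigr)=\sum_{j=0}^n\bigl(\f\cdot(L'_\f)^j\cdot(L')^{n-j}\bigr).
\]
In both, substitute $L'=L+N$ and $L'_\f=L_\f+N$. As $-\f$ is effective, we may bound each factor $N$ by $\e L$, and $\pm\theta$ by $\|\theta\|_LL$. Lemma \ref{basic_lem} (1) then gives
\begin{equation}\label{same_eq}
J'(\f)=B+O(\e B),\qquad R'_\theta(\f)=R_\theta(\f)+O(\e\|\theta\|_LB).
\end{equation}

\emph{Step 2: restoring the masses.}
We have $\MA(\f)\leq(V'/V)\MA'(\f)\leq2^n\MA'(\f)$. By Theorem \ref{mass_thm} for $L'$, the measure $\MA(\f)$ is approximated by normalized $\psi_k\in\sH(L')$. Moreover, the numbers $B_k:=\max\{J'(\f),J'(\psi_k)\}$ satisfy $\limsup_kB_k\lesssim B$.

Put $u_k:=\f-\psi_k$ and $I_k:=I'(\f,\psi_k)$. The $u_k$ are uniformly bounded, so
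\[
I_k=V^{-1}\Bigl((u_k\cdot L_\f^n)-\frac V{V'}\bigl(u_k\cdot(L'_\f)^n\bigr)\Bigr)+o(1).
\]
Lemma \ref{basic_lem} (1) for $L'$ gives $|(u_k\cdot N^j\cdot(L'_\f)^{n-j})|\lesssim\e^jVB_k$ for $0\leq j\leq n$. Also $V/V'=1-n\mu_N(L')+O(\e^2)$. Expanding $L_\f=L'_\f-N$, we find
\[
I_k=-\frac nV\bigl(u_k\cdot(N-\mu_N(L')L'_\f)\cdot(L'_\f)^{n-1}\bigr)+O(\e^2B_k)+o(1).
\]
Since $\|N\|_{L'}\leq\e$, Proposition \ref{poincare_prop} and \eqref{QI_eq} give
\[
I_k\lesssim\e\sqrt{B_kI_k}+\e^2B_k+o(1).
\]
Therefore $\limsup_kI_k\lesssim\e^2B$.

\emph{Step 3: conclusion.}
We have $\|\theta\|_{L'}\leq\|\theta\|_L$. So Corollary \ref{R_cor} for $L'$, Step 2 and \eqref{same_eq} yield
\[
\limsup_k|R'_\theta(\psi_k)-R_\theta(\f)|\lesssim\e\|\theta\|_LB.
\]
As $\Ent'(\psi_k)\to\Ent(\f)$, the case $\theta=K_X+\Delta$ gives the first estimate. The case $\theta=L'$ gives the second, because
\[
R_{L'}(\f)=\|\f\|+R_N(\f)=\|\f\|+O(\e B)
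\]
by Lemma \ref{basic_lem} (2). Finally, pass to the limit in $M'(\psi_k)\geq\sigma(L')\|\psi_k\|'$. This gives
\[
\sigma(L')\|\f\|-M(\f)\lesssim\e\bigl(|\sigma(L')|+\|K_X+\Delta\|_L\bigr)\|\f\|
\]
for every $\f\in\sH(L)$, and \eqref{oneside_eq} follows from Lemma \ref{base_lem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip_thm}]
Put $\kappa:=\|K_X+\Delta\|_L$. Assume first that $X$ is normal. Take $\e\in\Q$ with $\|L'-L\|_L<\e\leq1/4$, and put $L'':=(1+2\e)L$. Then $L''-L'$ is ample, $4\e L'-(L''-L')$ is nef, and $\|K_X+\Delta\|_{L'}\leq2\kappa$. Apply \eqref{oneside_eq} to $L'$ and $L''$. Since $\sigma(L'')=\sigma(L)/(1+2\e)$, we get
\[
\sigma(L)-\sigma(L')\lesssim\e(|\sigma(L)|+\kappa).
\]
We have $\|L-L'\|_{L'}<2\e$. So for $\e\leq1/8$ we may exchange $L$ and $L'$, which gives
\[
\sigma(L')-\sigma(L)\lesssim\e(|\sigma(L')|+\kappa)\leq\e\bigl(|\sigma(L)|+\kappa+|\sigma(L')-\sigma(L)|\bigr).
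\]
Both thresholds are finite. If $\e$ is smaller than a constant depending only on $n$, the last term can be absorbed, and $|\sigma(L')-\sigma(L)|\lesssim\e(|\sigma(L)|+\kappa)$. Letting $\e$ decrease to $\|L'-L\|_L$ proves the normal case, with a suitable $C_n$.

In general, put $\gamma:=C_n\|L'-L\|_L\leq1$ and $f_\pm(x):=x\pm\gamma(|x|+\kappa)$. Pulling back to $X_i$ does not increase the norm $\|\cdot\|_L$. So the normal case gives
\[
f_-\bigl(\sigma(X_i,\Delta_i;L_i)\bigr)\leq\sigma(X_i,\Delta_i;L'_i)\leq f_+\bigl(\sigma(X_i,\Delta_i;L_i)\bigr).
\]
The functions $f_\pm$ are non-decreasing. Take the minimum over $i$ and use Theorem \ref{glue_thm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $U$ be the set \eqref{radius_eq}. It consists of ample classes, since $C_n>1$. Clearly (1) implies (2), and (2) implies (3) by Theorem \ref{glue_thm}. The same theorem shows that $L$ is slope-balanced. If $L'\in U$ is slope-balanced, then Theorem \ref{lip_thm} gives $|\sigma(L')-\sigma(L)|<\sigma(L)$. Hence $\sigma(L')>0$, which is (1).
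\end{proof}

We end with two consequences.

\begin{corollary}\label{closed_cor}
Let $(X,\Delta)$ be a projective slc pair. Then $\sigma(X,\Delta;L)$ depends only on the numerical class of $L$, and the K-semistable classes form a closed subset of the set of rational ample classes.
\end{corollary}

\begin{proof}
Being slope-balanced is a closed numerical condition. Now apply Theorems \ref{glue_thm} and \ref{lip_thm}.
\end{proof}

\begin{corollary}\label{can_cor}
Let $(X,\Delta)$ be an $n$-dimensional projective slc pair with $K_X+\Delta$ ample. All $\Q$-line bundles in some neighborhood of $K_X+\Delta$ are uniformly K-stable polarizations if and only if the polynomials $V_i(\xi):=((\xi|_{X_i})^n)$ on $\ND(X)_\R$ are proportional to each other.
\end{corollary}

\begin{proof}
The polarization $K_X+\Delta$ is slope-balanced, and $M=\Ent+\|\cdot\|$ on each $X_i$. So its threshold is at least one. By Theorem \ref{mainthm}, the first condition holds if and only if all nearby rational classes are slope-balanced. The slope of $\xi$ on $X_i$ is the derivative of $\frac1n\log V_i$ at $\xi$ in the direction $K_X+\Delta$. So the condition says that each rational function $V_i/V_j$ is invariant under translation in this direction. This holds if $V_i/V_j$ is constant. Conversely, it implies
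\[
\frac{V_i(\xi)}{V_j(\xi)}=\lim_{\tau\to\infty}\frac{V_i(\xi+\tau(K_X+\Delta))}{V_j(\xi+\tau(K_X+\Delta))}=\frac{V_i(K_X+\Delta)}{V_j(K_X+\Delta)}
\]
for every ample class $\xi$.
\end{proof}

\end{document}
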